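\documentclass[pra,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The three-body parameter of the truncated matrix approach for bosons and mass-imbalanced fermions in a spherical harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of three harmonically trapped particles with contact interactions is commonly obtained from an infinite matrix truncated at size $N$. Kerin and Martin observed numerically that at unitarity the truncation acts as an Efimov three-body parameter $R_t$. We prove this correspondence, determine it explicitly, and extend it to finite scattering length, for identical bosons and for every Efimov channel of two fermions and an impurity. The matrix is first written in closed form using continuous dual Hahn polynomials. At unitarity we obtain $R_t=R_*[N+(2l+1-wE)/4]^{-1/2}$ with relative error $O(N^{-2})$, where $E$ is the energy, $l$ is the angular momentum, and $R_*$ and $w$ are given by quadratures. This reproduces the published bosonic fits with no free parameter. At any scattering length the truncated Hamiltonian approaches, in the norm resolvent sense, the zero-range Hamiltonian with $R_t=R_*/\sqrt N$, and we find the leading correction due to the scattering length.
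\end{abstract}
\maketitle

\section{Introduction}

Trapped few-body systems with contact interactions are a starting point for the thermodynamics and quench dynamics of ultracold gases. The two-body problem is solved at every scattering length \cite{Busch}, and the three-body problem is solved at unitarity \cite{Jonsell,Werner}. At intermediate scattering length the standard three-body method expands the wavefunction in oscillator states of one particle relative to the interacting pair, and diagonalises an $N\times N$ matrix \cite{Kestner,Liu}. In channels with an Efimov effect \cite{Efimov} the contact model needs a three-body parameter $R_t$ \cite{Minlos}. The matrix contains no such parameter, and its Efimov levels do not converge as $N$ grows.

Kerin and Martin \cite{Kerin} found that, for each $N$ they examined, a fitted $R_t$ reproduces the unitary Efimov levels of the matrix to about $1\%$. They gave no formula for this value, and their comparison, which uses the unitary quantisation condition, fails at finite scattering length. The scaling $R_t\propto N^{-1/2}$ is to be expected, because a momentum cutoff fixes the three-body parameter \cite{Bedaque} and an oscillator basis has a cutoff proportional to $\sqrt N$ \cite{Tolle,Konig}. The closest analytic result is due to Chen and Zhang \cite{Chen}, who used the Wiener--Hopf method to find the phase produced by a sharp momentum cutoff for three untrapped bosons at unitarity. For other separable regulators the form of the limit cycle is known, with constants obtained numerically or approximately \cite{Chen2}.

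In this work we solve the problem for the trapped matrix, with error bounds, in every Efimov channel. Section \ref{sec:closed} gives the matrix in closed form and Section \ref{sec:inverse} inverts it. Section \ref{sec:unitary} determines the three-body parameter at unitarity to relative order $N^{-2}$, Eq.~(\ref{eq:main}). Section \ref{sec:general} shows that the correspondence holds at every scattering length, Eq.~(\ref{eq:nrc}), and gives its first correction, Eq.~(\ref{eq:maina}). We take the use of Wiener--Hopf factorisation from Ref.~\cite{Chen}. Working with the discarded block of the inverse matrix is a device from the theory of Toeplitz determinants \cite{Bottcher}, and continuous dual Hahn polynomials have been used before to diagonalise matrices of Hilbert type \cite{Kalvoda}.

\section{Overview of the Truncated Three-Body Problem}

We use the coordinates of Ref.~\cite{Kerin}, with energies in units of $\hbar\omega$ and lengths in units of the relative oscillator length $a_\mu$. The free relative Hamiltonian is $H_0=\frac12(-\nabla_r^2-\nabla_\rho^2+r^2+\rho^2)$, and the interaction strength is $\lambda=a_\mu/a_{\rm s}$. For bosons $\eta=2$ and $\kappa=1$. For two fermions and an impurity $\eta=-1$ and $\kappa$ is the ratio of fermion to impurity mass. We fix a spherical harmonic $Y_l$ and define
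\begin{equation}
\cos\theta=\frac{\kappa}{1+\kappa},\qquad a=\frac{l+1}2,\qquad b=\frac{l+2}2,\qquad c=\frac{1-E}2 .
\end{equation}
At relative energy $E$ the wavefunction is
\begin{align}
\Psi&=(1+\hat Q)\sum_{n\ge0}C_n\psi_n(r)R_{nl}(\rho)Y_l(\hat\rho),\label{eq:psi}\\
\psi_n(r)&=\frac{e^{-r^2/2}}{\sqrt\pi}\Gamma(n+b+c)\,U(n+b+c,\tfrac32,r^2)=\frac1r-D_n+O(r),\qquad D_n=\frac{2\Gamma(n+b+c)}{\Gamma(n+a+c)},\nonumber
\end{align}
where $1+\hat Q$ imposes the exchange symmetry and $R_{nl}$ are the normalised radial oscillator functions. The Bethe--Peierls condition becomes $X(E)C=\lambda C$, with \cite{Liu,Kerin}
\begin{equation}
X_{mn}=D_n\delta_{mn}-\eta(-1)^l\int_0^\infty\rho^2R_{ml}(\rho)R_{nl}(\rho\cos\theta)\psi_n(\rho\sin\theta)\,d\rho .\label{eq:X}
\end{equation}
The truncated matrix $X_N$ is the block $0\le m,n<N$. We write $\pair{\xi}{g}=\sum_n\xi_ng_n$, without complex conjugation, $\delta_m$ for the unit vectors, and $\Gamma(a\pm u)=\Gamma(a+u)\Gamma(a-u)$.

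The hyperspherical solution uses $R^2=r^2+\rho^2$, $\tan\alpha=r/\rho$ and
\begin{equation}
\varphi_u(\alpha)=\cos^{l+1}\!\alpha\;{}_2F_1(a-u,a+u;a+b;\cos^2\alpha),\quad
\varphi_u(0)=\frac{\sqrt\pi\,\Gamma(a+b)}{\Gamma(b\pm u)},\quad
\varphi_u'(0)=-\frac{2\sqrt\pi\,\Gamma(a+b)}{\Gamma(a\pm u)} .\label{eq:phi}
\end{equation}
The unitary exponents $s=2u$ are zeros of
\begin{equation}
\sigma(u)=1+\frac{\eta(-1)^l\varphi_u(\theta)}{\sin\theta\cos\theta\,\varphi_u'(0)} .
\end{equation}
We assume an Efimov channel, meaning that $\sigma$ has a zero $u_0=it_0$ with $t_0=s_0/2>0$. This is the case for bosons with $l=0$, and for fermions with odd $l$ above a critical mass ratio. For a three-body parameter $R_t$, defined up to powers of $e^{\pi/s_0}$, the unitary Efimov levels solve \cite{Jonsell,Werner}
\begin{equation}
\sin\Delta(E,R_t)=0,\qquad \Delta(E,R_t)=s_0\ln R_t+\arg\frac{\Gamma(c+u_0)}{\Gamma(1+2u_0)} .\label{eq:efimov}
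\end{equation}

We need a few properties of $\sigma$. It is even, and analytic for $|\re u|<a$. Since $\varphi_u\propto\cos^{l+1}\!\alpha\,(\sec\alpha\,\partial_\alpha)^{l+1}\cos[u(\pi-2\alpha)]$, the difference $\sigma-1$ decays exponentially in vertical strips. To locate the zeros, let $\Omega_u=(1+\hat Q)\varphi_uY_l/[\varphi_u(0)\sin\alpha\cos\alpha]$. Near $\alpha=0$ this is $[1/\alpha-\mathsf m(u^2)]Y_l$, with $\mathsf m=2\sigma\,\Gamma(b\pm u)/\Gamma(a\pm u)$. Green's identity on the hypersphere gives $\operatorname{Im}\mathsf m=-{\rm const}\,\|\Omega_u\|^2\operatorname{Im}u^2$ with a positive constant. Hence $\mathsf m$ vanishes only at real $u^2$, and $\mathsf m'<0$ for $u^2<b^2$. The zeros $\pm u_0$ of $\sigma$ are therefore simple and are the only ones with $|\re u|<b$. For $l\ge1$ we have $b>1$, and for $l=0$ bosons $\sigma(1)=3$. So we can fix $\gamma>1$ such that
\begin{equation}
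\tau(u)=1/\sigma(u)-1
\end{equation}
has no poles in $|\re u|\le\gamma$ except $\pm u_0$.

It follows that $\sigma$ has the Wiener--Hopf factorisation
\begin{equation}
\sigma(u)=(u_0^2-u^2)G(u)G(-u),\qquad
G(u)=\exp\left[\frac u\pi\int_0^\infty\ln\!\left(\frac{\sigma(it)}{t^2-t_0^2}\right)\frac{dt}{u^2+t^2}\right]\quad(\re u>0).\label{eq:G}
\end{equation}
The factor $G$ continues without zeros or poles to $\re u>-\min(a,\gamma)$, and $G(u)=1/u+O(u^{-2})$ there. We put $\nu=|G(u_0)|^{-2}=-2u_0/\sigma'(u_0)$.

Below, $\mathcal E$ is any compact set of real energies that contains no integer and no universal unitary level $2j+1+s$ ($j=0,1,\dots$, $s>0$, $\sigma(s/2)=0$). All estimates are uniform for $E\in\mathcal E$, at fixed $l$ and $\kappa$.

\subsection{Closed form of the matrix}
\label{sec:closed}

The continuous dual Hahn polynomials
\begin{equation}
S_n(u)=(a+b)_n(a+c)_n\,{}_3F_2(-n,a+u,a-u;a+b,a+c;1)
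\end{equation}
are symmetric in $a,b,c$. For $c>0$ the functions $p_n=S_n/\sqrt{h_n}$, with $h_n=n!\,\Gamma(n+a+b)\Gamma(n+a+c)\Gamma(n+b+c)$, are orthonormal on $u=it$, $t>0$, for the measure \cite{KLS}
\begin{equation}
d\mu=\frac{dt}{2\pi|A(it)|^2},\qquad A(u)=\frac{\Gamma(2u)}{\Gamma(a+u)\Gamma(b+u)\Gamma(c+u)} .
\end{equation}
They satisfy $Jp(u)=-u^2p(u)$, where $(J\xi)_n=-\alpha_n\xi_{n+1}+\beta_n\xi_n-\alpha_{n-1}\xi_{n-1}$ and
\begin{equation}
\alpha_n=\sqrt{h_{n+1}}/\sqrt{h_n},\qquad\beta_n=(n+a+b)(n+a+c)+n(n+b+c-1)-a^2 .\label{eq:J}
\end{equation}
Our first result is that \emph{for every non-integer $E$}
\begin{equation}
X=D^{1/2}\Sigma D^{1/2},\qquad \Sigma_{mn}=\int\sigma\,p_mp_n\,d\mu .\label{eq:closed}
\end{equation}
For $E>1$ the measure includes masses $\mu_j=\operatorname{Res}_{u_j}[A(u)A(-u)]^{-1}$ at the points $u_j=-c-j>0$, $j=0,1,\dots$. Finitely many $D_n$ and $h_n$ may then be negative, and their roots are chosen so that $\sqrt{D_n}/\sqrt{h_n}=[2/n!\,\Gamma(n+a+b)]^{1/2}/\Gamma(n+a+c)$, where the bracket means $2$ divided by $n!\,\Gamma(n+a+b)$.

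To prove Eq.~(\ref{eq:closed}) take $E<1$ first. For a source $F(\rho)$ let $\Psi[F]=2\pi(H_0-E)^{-1}\delta(\vec r)FY_l$, so that $\Psi[R_{nl}]=\psi_nR_{nl}Y_l$. The integral in Eq.~(\ref{eq:X}) pairs one source with the field of another, evaluated at $(\vec\rho\sin\theta,\vec\rho\cos\theta)$. This pairing is symmetric, because that point is the image of $(0,\vec\rho)$ under an orthogonal involution of $\mathbb R^6$, which commutes with $H_0$.

For imaginary $u$ take $F_u=\varphi_u(0)\rho^{-2}W_{E/2,u}(\rho^2)$, where $W$ is the Whittaker function. Then
\begin{equation}
\Psi[F_u]=R^{-3}W_{E/2,u}(R^2)\frac{\varphi_u(\alpha)}{\sin\alpha\cos\alpha}Y_l .
\end{equation}
Indeed the right-hand side is square integrable, solves the free equation for $r>0$ \cite{Werner}, and behaves as $F_uY_l/r$ for $r\to0$. Its $R^{-2}$ singularity is too weak to carry a source at $R=0$. With $C_n=\int\rho^2R_{nl}F_u\,d\rho$, Parseval's identity and the symmetry of the pairing give
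\begin{equation}
(XC)_n=D_nC_n-\frac{\eta(-1)^l\varphi_u(\theta)}{\sin\theta\cos\theta}\int_0^\infty\rho^{-1}R_{nl}W_{E/2,u}(\rho^2)\,d\rho .
\end{equation}
Now expand the Laguerre polynomial in $R_{nl}$ and use $\int_0^\infty x^{z-3/2}e^{-x/2}W_{E/2,u}(x)dx=\Gamma(z\pm u)/\Gamma(z+c)$ \cite{GR}. By the symmetry of $S_n$ in $a$ and $b$,
\begin{equation}
\int_0^\infty\! R_{nl}W_{E/2,u}\,d\rho=\frac{\Gamma(b\pm u)S_n(u)}{\sqrt{2\,n!\,\Gamma(n+a+b)}\,\Gamma(n+b+c)},\quad
\int_0^\infty\! R_{nl}W_{E/2,u}\frac{d\rho}\rho=\frac{\Gamma(a\pm u)S_n(u)}{\sqrt{2\,n!\,\Gamma(n+a+b)}\,\Gamma(n+a+c)} .
\end{equation}
With Eq.~(\ref{eq:phi}) these say that $XC=\sigma(u)DC$ and $D^{1/2}C\propto p(u)$. Thus $\Sigma=D^{-1/2}XD^{-1/2}$ satisfies $\sum_n\Sigma_{mn}p_n(u)=\sigma(u)p_m(u)$. Its rows are square summable, so this is an orthogonal expansion, and Eq.~(\ref{eq:closed}) follows. Each entry of $X$ is meromorphic in $E$. On continuing to $E>1$, poles of $\Gamma(c\pm u)$ cross the integration line and leave the stated masses.

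Orthonormality continues in the same way, although the $\mu_j$ can be negative. The terminating series gives $p_n(u_j)=O(n^{-1/2-u_j})$, so the map $\xi\mapsto\hat\xi=\sum_n\xi_np_n$ is bounded from $\ell^2$ to $L^2(|\mu|)$. Its transpose is a left inverse. Polynomials are dense because $\mu$ decays exponentially, so the map is an isomorphism. It turns $J$ into multiplication by $-u^2$ and $\Sigma$ into multiplication by $\sigma$.

\subsection{Inverse of the matrix}
\label{sec:inverse}

We first need the resolvent $K(u)=(J+u^2)^{-1}$ at large indices. Put
\begin{equation}
x_n=n+\frac{2l+3-E}4,\qquad v=-\frac{l(l+1)E}8,\qquad q=\frac{l^2+(l+1)^2+E^2}4,
\end{equation}
with $x_n$ replaced by $1$ where it is less than $1$. For large $n$, Eq.~(\ref{eq:J}) gives
\begin{equation}
\alpha_n=(x_n+\tfrac12)^2-\frac q4-\frac v{2x_n}+O(x_n^{-2}),\qquad\beta_n=2x_n^2+\frac14-\frac q2 .
\end{equation}
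Let $0\le\re u\le\gamma$, with $u$ bounded away from $0$. The sequence $F_n=x_n^{-1/2-u}\{1+v/[(1+2u)x_n]\}$ obeys $[(J+u^2)F]_n=\epsilon_nF_n$ with $\epsilon_n=O(|u|^4x_n^{-2})$ for $x_n\gg|u|$. The product $f_n=F_nz_n$ solves the recurrence exactly if
\begin{equation}
z_n=1+\sum_{k>n}\epsilon_kF_k^2z_k\sum_{j=n}^{k-1}\frac1{\alpha_jF_jF_{j+1}} .
\end{equation}
The kernel is $O(|u|^4x_k^{-3}[1+\ln(x_k/x_n)])$, so this equation is a contraction for $n\ge n_0$, with $n_0$ a large multiple of $|u|^2$. Hence
\begin{equation}
f_n(u)=x_n^{-1/2-u}\left[1+\frac v{(1+2u)x_n}+O(|u|^4x_n^{-2})\right].\label{eq:jost}
\end{equation}
We extend $f_n$ down to $n=0$ by the recurrence. Darboux's method, applied to the generating function $\sum_nS_nz^n/[(a+b)_nn!]=(1-z)^{u-c}{}_2F_1(a+u,b+u;a+b;z)$ \cite{KLS}, gives
\begin{equation}
p(u_0)=A(u_0)f(-u_0)+A(-u_0)f(u_0).\label{eq:darboux}
\end{equation}

Now let $\re u=\gamma$, with $\gamma$ adjusted locally in $E$ to avoid the $u_j$. On this line $\|K(u)\|$ is bounded. The columns of $K$ are square summable, so $K_{nm}\propto f_m$ for $m\ge n$. For $m\ge n\ge n_0$ write $K_{nm}=\omega_nf_nf_m$. The equation on the diagonal is $\omega_{n+1}-\omega_n=1/(\alpha_nf_nf_{n+1})$, and $\omega_{n_0}$ is bounded by a power of $|u|$. Summing with the midpoint rule, and using $\gamma>1$, we find
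\begin{equation}
K_{nm}(u)=\frac{(x_n/x_m)^u}{2u\sqrt{x_nx_m}}\left[1+\frac v{(1-2u)x_n}+\frac v{(1+2u)x_m}+O\!\left(\frac{{\rm poly}(|u|)}{x_n^2}\right)\right],\qquad n\le m.\label{eq:K}
\end{equation}
This also holds for $n<n_0$, by the norm bound and $K_{nm}=K_{nn_0}f_m/f_{n_0}$ for $m\ge n_0$.

On a line $\re u=\gamma'\in(\frac13,\frac12)$ the same argument gives $K_{nm}={\rm poly}(|u|)\,O(x_m^{-1/2-\gamma'})$ at fixed $n$. Cauchy's formula for $\sigma-1$ on that line then shows that every column of $\Sigma$ lies in the space
\begin{equation}
\mathcal B=\{g:\ g_n=O(x_n^{-5/6})\}.
\end{equation}

Let $B$ be the matrix of multiplication by $\tau(u)-\nu/(u_0^2-u^2)$. This function is bounded on the support of $\mu$, since $E$ is not a universal level. Cauchy's formula and Eq.~(\ref{eq:K}) give
\begin{equation}
B=\int_{\re u=\gamma}\!\tau(u)K(u)\frac{2u\,du}{2\pi i}+\sum_{u_j>\gamma}\tau(u_j)\mu_j\,p(u_j)p(u_j)^T,\qquad
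B_{nm}=O\!\left(\frac{(x_n/x_m)^\gamma}{\sqrt{x_nx_m}}\right)\quad(n\le m).\label{eq:B}
\end{equation}
The finite sum is no larger than the contribution of the error term in Eq.~(\ref{eq:K}). For the pole at $u_0$ we use the triangular Green's matrix
\begin{equation}
V_{nm}=\frac{f_n(-u_0)f_m(u_0)-f_n(u_0)f_m(-u_0)}{2u_0}\quad(n<m),\qquad V_{nm}=0\quad(n\ge m),
\end{equation}
which maps $\mathcal B$ into itself. For finitely supported $g$, the vector $(J+u_0^2)Vg$ equals $g$ except in its zeroth entry. Hence $\widehat{Vg}(u)=[\hat g(u)-\hat g(u_0)]/(u_0^2-u^2)$, and by dominated convergence this holds for all $g\in\mathcal B$. Therefore $L=1+B+\nu V$ satisfies
\begin{equation}
\Sigma Lg=g\quad\text{if }g\in\mathcal B,\ \pair{p(u_0)}g=0;\qquad\quad
\pair{p(u_0)}{\Sigma\delta_m}=0,\quad L\Sigma\delta_m=\delta_m.\label{eq:L}
\end{equation}

Finally we define two solutions of the recurrence, both of the form $[e^{i\vartheta}f(-u_0)-e^{-i\vartheta}f(u_0)]/2i\simeq x_n^{-1/2}\sin(t_0\ln x_n+\vartheta)$. They are
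\begin{equation}
Z:\quad\vartheta=\vartheta_t\equiv s_0\ln R_t-\arg[\Gamma(a+u_0)\Gamma(b+u_0)],\qquad\qquad P:\quad\vartheta=\vartheta_t-\Delta(E,R_t).\label{eq:ZP}
\end{equation}
By Eq.~(\ref{eq:darboux}), $P$ is a nonzero multiple of $p(u_0)$.

\subsection{Efimov states at unitarity}
\label{sec:unitary}

Our second result is the following. \emph{For large $N$ there is a function $R_N(E)$ on $\mathcal E$ such that $\det X_N(E)=0$ if and only if Eq.~(\ref{eq:efimov}) holds with $R_t=R_N(E)$. It satisfies}
\begin{equation}
R_N(E)=R_*\left[N+\frac{2l+1-wE}4\right]^{-1/2}\left[1+O(N^{-2})\right],\label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
R_*=\frac12\exp\left[\frac{\arg\Gamma(l+1+is_0)+\arg G(u_0)}{s_0}\right],\qquad
w=1+\frac{l(l+1)}{1+s_0^2}\,\frac{G(1/2)}{G(-1/2)},\label{eq:const}
\end{equation}
\emph{with $w=1$ for $l=0$.}

To prove this, let $\Pi$ project onto $n\ge N$, let $\Sigma_N$ be the retained block of $\Sigma$, and let $\mathcal W=\Pi L\Pi$. For $\xi$ and $g$ supported on $n<N$, the equation $\Sigma_N\xi=g$ means that $\Sigma\xi=g+\chi$ with $\chi\in\Pi\mathcal B$. By Eq.~(\ref{eq:L}), and because $\Pi Vg=0$, it is equivalent to
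\begin{equation}
\mathcal W\chi=-\Pi Bg,\qquad\pair P{g+\chi}=0,\qquad\xi=L(g+\chi).\label{eq:ext}
\end{equation}
The matrix $\mathcal W$ involves only large indices, where Eq.~(\ref{eq:K}) is accurate.

Put $\Lambda=x_N-\frac12=N+(2l+1-E)/4$ and $y_n=\ln(x_n/\Lambda)$. For $n,m\ge N$,
\begin{equation}
\sqrt{x_nx_m}\,(\mathcal W-1)_{nm}=\int_{\re u=\gamma}\frac{du}{2\pi i}\,\tau(u)e^{-u(y_n-y_m)}\left[1+\frac v\Lambda\left(\frac{e^{-y_n}}{1+2u}+\frac{e^{-y_m}}{1-2u}\right)\right]+O\!\left(\frac{\min(1,e^{-\gamma(y_n-y_m)})}{\Lambda^2}\right).\label{eq:W}
\end{equation}
For $n\ge m$ this is Eq.~(\ref{eq:B}). For $n<m$, $B$ gives the same integral on $\re u=-\gamma$, $\nu V$ supplies the residues at $\pm u_0$, and the residues at $\pm\frac12$ cancel. Acting on $\chi_n=x_n^{-1/2}\chi(y_n)$, the main term is the midpoint rule for an operator $\mathcal W_0+(v/\Lambda)\mathcal W_1$ on $y>0$. Here $\mathcal W_0$ is the Wiener--Hopf operator with symbol $1/\sigma$. We use the norm $\sup_{y>0}e^{y/3}|\chi(y)|$, and the corresponding norm on sequences.

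Krein's theorem \cite{Krein} states that a Wiener--Hopf operator on $L^\infty$ with an integrable kernel and a nonvanishing symbol is Fredholm, has index given by the winding number of the symbol, and is injective or surjective. Our weight places the symbol on $\re u=-\frac13$. It winds once there, since $\sigma$ is even and has two zeros in $|\re u|<\frac13$. Let $\chi_0$ be the function with Laplace transform $G(u)$. Convolution over the whole line turns this transform into
\begin{equation}
\frac{G(u)}{\sigma(u)}=\frac1{(u_0^2-u^2)G(-u)},\label{eq:Gs}
\end{equation}
which is analytic and decays in $\re u<0$. Thus $\mathcal W_0\chi_0=0$. It follows that $\mathcal W_0$ is surjective and that $\chi_0$ spans its null space.

The first-order term is needed only for $l\ge1$, since $v=0$ otherwise. Then $G$ is analytic for $\re u>-1$, and for $y>0$
\begin{equation}
\mathcal W_1\chi_0=\int_{\re u=-3/4}\frac{du}{2\pi i}\,\tau(u)e^{uy}\left[\frac{e^{-y}G(u)}{1-2u}+\frac{G(u+1)}{1+2u}\right]
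=\int_{\re u=-3/4}\frac{du}{2\pi i}\,\frac{e^{uy}G(u+1)}{(1+2u)\sigma(u)} .
\end{equation}
In the first term we wrote $\tau G=G/\sigma-G$, dropped $G/\sigma$ by Eq.~(\ref{eq:Gs}), and shifted $u$ by one. Let $\chi_1$ have Laplace transform
\begin{equation}
\frac{w_1G(u)-G(u+1)}{1+2u},\qquad w_1=\frac{G(1/2)}{G(-1/2)},
\end{equation}
which is regular at $u=-\frac12$. Using Eq.~(\ref{eq:Gs}) again, $\mathcal W_0\chi_1+\mathcal W_1\chi_0=0$. The kernels are smooth, so these equations also show that all derivatives of $\chi_0$ and $\chi_1$ are $O(e^{-y/3})$.

We now return to finite $N$. Identify sequences with step functions on the cells $|\Lambda e^y-x_n|<\frac12$. Then $\mathcal W-1$ extends to an integral operator whose range consists of step functions, and $\|\mathcal W-\mathcal W_0\|=O(1/\Lambda)$. The map $\chi\mapsto(\mathcal W_0\chi,\int\chi\,dy)$ is invertible because $G(0)\ne0$. So for large $N$ the matrix $\mathcal W$ has a uniformly bounded right inverse and a one-dimensional null space, spanned by a real vector $\chi^N$. By Eq.~(\ref{eq:W}) and the midpoint rule, the sequence sampled from $\chi_0+(v/\Lambda)\chi_1$ leaves a residual of norm $O(\Lambda^{-2})$. It therefore equals a multiple of $\chi^N$ to that accuracy. Pairing with Eq.~(\ref{eq:jost}) gives, up to a real factor,
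\begin{equation}
\pair{f(u_0)}{\chi^N}=\Lambda^{-u_0}G(u_0)\left[1+\frac{v\,w_1}{(1+is_0)\Lambda}+O(\Lambda^{-2})\right].\label{eq:pairing}
\end{equation}

We normalise $\chi^N$ and define $R_N(E)$ by requiring $\pair{f(u_0)}{\chi^N}=e^{i\vartheta_t}$ at $R_t=R_N(E)$. Then, exactly,
\begin{equation}
\pair Z{\chi^N}=0,\qquad\pair P{\chi^N}=-\sin\Delta(E,R_N).\label{eq:exact}
\end{equation}
By Eq.~(\ref{eq:ext}) with $g=0$, $X_N$ is singular if and only if $\pair P{\chi^N}=0$, which is Eq.~(\ref{eq:efimov}). The phase of Eq.~(\ref{eq:pairing}) and the duplication formula for $\Gamma(a+u_0)\Gamma(b+u_0)$ give
\[
\ln R_N=\ln R_*-\tfrac12\ln\Lambda-\frac{v\,w_1}{(1+s_0^2)\Lambda}+O(\Lambda^{-2}).
\]
This is Eq.~(\ref{eq:main}), and the proof is complete.

For bosons the result can be checked against published numbers. Equation (8) of Ref.~\cite{Chen} is equivalent to $\arg G(u_0)=-\arctan s_0-\varphi_0$, where that paper's constant is $\varphi_0\approx0.05281$. With $s_0\approx1.00624$ this gives
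\begin{equation}
R_t\approx\frac{0.16067\,a_\mu}{\sqrt{N+(1-E/\hbar\omega)/4}} .\label{eq:boson}
\end{equation}
Table \ref{tab} compares Eq.~(\ref{eq:boson}) with the values that Kerin and Martin fitted to their lowest level. The two agree to within $0.002\,a_\mu$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$&10&20&30&40&50\\\hline
Lowest level $E$, Ref.~\cite{Kerin}&$-0.563$&$-1.531$&$-2.428$&$-3.301$&$-4.164$\\\hline
Fitted $R_t$, Ref.~\cite{Kerin}&1.131&18.216&14.897&12.912&11.555\\\hline
Eq.~(\ref{eq:boson})&1.131&18.217&14.897&12.911&11.554\\\hline
\end{tabular}
\caption{Published fits for bosons and the closed formula. The last row is multiplied by $e^{\pi/s_0}$ for $N=10$ and by $e^{2\pi/s_0}$ otherwise, to match the branches used in Ref.~\cite{Kerin}. The lowest level does not stay in a fixed window as $N$ grows, so the table is a check of the formula and is not implied by our error bound.}
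\label{tab}
\end{table}

The energy dependence in Eq.~(\ref{eq:boson}) also explains the size of the mismatch at higher levels, which Ref.~\cite{Kerin} attributed to interpolation. For example, at $N=50$ the parameter is $3.2\%$ larger at $E=8.253$ than at $E=-4.164$. By Eq.~(\ref{eq:efimov}) this raises the level by $0.022$, and the reported difference is $8.253-8.231=0.022$.

\subsection{General interaction strength}
\label{sec:general}

For $\lambda\ne0$ Eq.~(\ref{eq:efimov}) no longer applies, but $R_t$ still has a meaning as a boundary condition \cite{Minlos}. The source $\sum_nC_nR_{nl}$ must be a multiple of $\rho^{-1}\sin[s_0\ln(\rho/R_t)]e^{-\rho^2/2}$ plus a regular part, whose coefficients are square summable with weight $\sqrt n$. Let $X_{R_t}(E)$ be $X(E)$ restricted to such $C$ with $XC\in\ell^2$. The coefficients of $\rho^{-1-2u_0}e^{-\rho^2/2}$ are
\begin{equation}
\frac{\Gamma(b-u_0)\,(a+u_0)_n}{\sqrt{2\,n!\,\Gamma(n+a+b)}}=\frac{\Gamma(b-u_0)}{\sqrt2\,\Gamma(a+u_0)}\,n^{u_0-3/4}\,[1+O(1/n)] .
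\end{equation}
So the boundary condition says that $D^{1/2}C$ is a multiple of $Z$ plus a vector in $\ell^2$.

When $\sin\Delta\ne0$ this operator has the inverse
\begin{equation}
T_{R_t}=D^{-1/2}MD^{-1/2},\qquad M=L+kZP^T,\qquad k=\frac\nu{t_0\sin\Delta}.\label{eq:M}
\end{equation}
To see this, note that $\nu V_{nm}=k(P_nZ_m-Z_nP_m)$ for $n<m$. Hence $M$ is symmetric and $(M-1)_{nm}=O((x_nx_m)^{-1/2})$, so that $T_{R_t}$ is compact. It is also real, since the imaginary roots of $D_n$ and $h_n$ occur together. Equation (\ref{eq:L}) gives $M\Sigma=1$, and by symmetry $XT_{R_t}=1$. The range obeys the boundary condition because $(VD^{-1/2}C)_n=O(x_n^{-3/4})$ for $C\in\ell^2$. For injectivity, suppose that $\Sigma\xi=0$ with $\xi-k'Z\in\ell^2$, and choose a finitely supported $g$ with $k\pair Pg=k'$. Then $\xi-Mg\in\ell^2$ has transform $-\hat g/\sigma$, which forces $\hat g(u_0)=0$. Thus $k'=0$, and then $\sigma\hat\xi=0$ gives $\xi=0$. In particular $X_{R_t}$ is self-adjoint with discrete spectrum.

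Let $\Phi(E)$ map $C$ to the wavefunction (\ref{eq:psi}). It is bounded, because $\|\psi_n\|^2\propto-\partial_ED_n=O(n^{-1/2})$, and $\Phi C$ lies in the domain of $H_0$ only if $C=0$. With a suitable constant normalisation of $\Phi$, Green's identity gives $X(E')-X(E)=(E-E')\Phi(E')^\dagger\Phi(E)$. So the domain of $X_{R_t}$ does not depend on $E$, and its eigenvalues decrease strictly with $E$. Krein's resolvent formula \cite{Posilicano} then defines self-adjoint Hamiltonians by
\begin{equation}
(H-E)^{-1}=(H_0-E)^{-1}+\Phi(E)\,[\mathcal X(E)-\lambda]^{-1}\Phi(E)^\dagger .\label{eq:krein}
\end{equation}
The choice $\mathcal X=X_{R_t}$ gives the zero-range Hamiltonian $H(\lambda,R_t)$. The choice $\mathcal X=X_N$, with the inverse extended by zero, gives $H_N(\lambda)$. Away from the free spectrum its eigenstates are exactly those of the matrix approach.

Our third result has two parts. \emph{Uniformly for $\lambda$ in any bounded interval,}
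\begin{equation}
\left\|[H_N(\lambda)-i]^{-1}-[H(\lambda,R_*/\sqrt N)-i]^{-1}\right\|=O(N^{-1/4}).\label{eq:nrc}
\end{equation}
\emph{Further, let $E\in\mathcal E$, let $|\sin\Delta(E,R_*/\sqrt N)|$ be bounded below, and put}
\begin{equation}
R'=\frac{R_*}{\sqrt N}\left(1+\frac{c_1\lambda}{\sqrt N}\right),\qquad c_1=\frac\nu{s_0^2}\int_{-\infty}^\infty e^{-y/2}\left[Z(y)^2-\zeta(y)^2\right]dy,\label{eq:maina}
\end{equation}
\begin{equation}
Z(y)=\sin[t_0y+\arg G(u_0)],\qquad\zeta(y)=t_0|G(u_0)|\int_{\re u=-1/3}\frac{du}{2\pi i}\frac{e^{uy}}{(u_0^2-u^2)G(-u)} .
\end{equation}
\emph{If $\lambda$ is an eigenvalue of either $X_N(E)$ or $X_{R'}(E)$, then the other has an eigenvalue $\lambda+O(1/N)$.} The integral for $c_1$ converges because $\zeta=0$ for $y>0$ and $\zeta-Z=O(e^{\gamma y})$ for $y<0$.

Both parts follow from a comparison of $M_N=\Sigma_N^{-1}$, extended by zero, with $M$ at $R_t=R_N(E)$. Define
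\begin{equation}
\zeta=\frac{t_0}\nu L\chi^N,\qquad d=\zeta-Z,\qquad e_n=x_n^{-1/2}\min[1,(x_n/\Lambda)^\gamma].
\end{equation}
For $n\ge N$ we have $\zeta_n=0$. For $n<N$ we have $(V\chi^N)_n=Z_n/t_0$, so $d_n=(t_0/\nu)(B\chi^N)_n$. In both cases $d_n=O(e_n)$. We claim that, when $k$ is bounded,
\begin{equation}
(M_N-M)_{nm}=-\Pi_{nm}+k(d_nP_m+P_nd_m)+O(e_ne_m).\label{eq:star}
\end{equation}
If either index is at least $N$ then $(M_N)_{nm}=0$, and the claim follows from Eqs.~(\ref{eq:B}) and (\ref{eq:M}). For $m<N$, solve $\mathcal W\chi^{(m)}=-\Pi B\delta_m$ with $\|\chi^{(m)}\|=O(e_m)$. Equations (\ref{eq:ext}) and (\ref{eq:exact}) give
\begin{equation}
M_N\delta_m=L\delta_m+L\chi^{(m)}+k\,[P_m+\pair P{\chi^{(m)}}]\,\zeta ,
\end{equation}
and for $n<N$
\begin{equation}
(L\chi^{(m)})_n=kP_n\pair Z{\chi^{(m)}}-kZ_n\pair P{\chi^{(m)}}+O(e_ne_m).
\end{equation}
By Eq.~(\ref{eq:exact}), $\pair{\chi^N}{M\chi^{(m)}}=-(\nu/t_0)d_m$ and $\pair{\chi^{(m)}}{M\chi^N}=-(\nu/t_0)\pair Z{\chi^{(m)}}$. Since $M$ is symmetric, $\pair Z{\chi^{(m)}}=d_m$, and Eq.~(\ref{eq:star}) follows.

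Let $T_N=D^{-1/2}M_ND^{-1/2}$. Since $D_n\simeq2\sqrt{x_n}$, we have $\|D^{-1/2}e\|=O(N^{-1/4})$ in $\ell^2$, and so
\begin{equation}
\|T_N-T_{R_N}\|=O(N^{-1/4}).\label{eq:T}
\end{equation}
For given $(\lambda,R_t)$ there is a non-integer $E<0$ at which $\sin\Delta\ne0$ and $1-\lambda T_{R_t}$ is invertible, by the monotonicity in $E$. The same $E$ works in a neighbourhood of $(\lambda,R_t)$. As $\ln R_t$ lies on a circle, finitely many energies suffice. Insert $(\mathcal X-\lambda)^{-1}=T(1-\lambda T)^{-1}$ in Eq.~(\ref{eq:krein}), and use $R_N=R_*N^{-1/2}[1+O(1/N)]$. The two resolvents at $E$ are then uniformly bounded and differ by $O(N^{-1/4})$. The resolvent identity carries this bound from $E$ to $i$, which proves Eq.~(\ref{eq:nrc}).

For the second part, replacing $R_N$ by $R'$ changes $M$ to
\begin{equation}
M'=M+hPP^T,\qquad h=\frac\nu{t_0}(\cot\Delta'-\cot\Delta)=-\frac{s_0^2k^2c_1\lambda}{2\nu\sqrt N}+O(1/N).
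\end{equation}
By Eqs.~(\ref{eq:jost}) and (\ref{eq:K}) and the approximation of $\chi^N$, we have $d_n=x_n^{-1/2}(\zeta-Z)(y_n)+O(e_n/x_n+e_n/\Lambda)$ and $Z_n=x_n^{-1/2}[Z(y_n)+O(1/x_n+1/\Lambda)]$. Replacing the sum by an integral therefore gives
\begin{equation}
h=\lambda k^2\sum_n\frac{\zeta_n^2-Z_n^2}{D_n}+O(1/N).\label{eq:h}
\end{equation}

Equation (\ref{eq:T}) also holds with $R'$. Both $T_N$ and $T_{R'}$ have a uniformly bounded number of eigenvalues outside any neighbourhood of zero. Hence a unit eigenvector of one has an overlap, bounded below, with a unit eigenvector of the other whose eigenvalue is within $O(N^{-1/4})$. Write this pair as $X_NC=\lambda_1C$ and $X_{R'}C'=\lambda_2C'$, where one of $\lambda_1,\lambda_2$ equals $\lambda$. With $g=D^{-1/2}C$ and $g'=D^{-1/2}C'$,
\begin{equation}
Dg=\lambda_1M_Ng,\qquad Dg'=\lambda_2M'g',\qquad(\lambda_2-\lambda_1)\pair{C'}C=\lambda_1\lambda_2\pair{g'}{(M_N-M')g}.\label{eq:id}
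\end{equation}
The first two equations and the Cauchy--Schwarz inequality give $g_n,g_n'=O(1/x_n)$. It follows that $(Lg)_n=O(1/x_n)$ and $\sum_ne_n|g_n|=O(N^{-1/2})$, and likewise for $g'$. Substituting back,
\begin{equation}
D_ng_n=\lambda_1k\pair Pg\,\zeta_n+O(x_n^{-1}+(Nx_n)^{-1/2}),\qquad
D_ng_n'=\lambda_2k\pair P{g'}Z_n+O(x_n^{-1}+(Nx_n)^{-1/2}).
\end{equation}
Because $\gamma>1$, these error terms contribute $O(1/N)$ to $\pair dg$ and $\pair d{g'}$. Equation (\ref{eq:star}) and $\Pi g=0$ now give
\begin{equation}
\pair{g'}{(M_N-M')g}=\pair Pg\pair P{g'}\left[k^2\sum_n\frac{d_n(\lambda_1\zeta_n+\lambda_2Z_n)}{D_n}-h\right]+O(1/N).
\end{equation}
By Eq.~(\ref{eq:h}) the bracket is $O(1/N)+O(|\lambda_2-\lambda_1|/\sqrt N)$. Equation (\ref{eq:id}) then gives $\lambda_2-\lambda_1=O(1/N)$, as claimed.

\section{Conclusion}

We have proved that truncating the three-body matrix imposes an Efimov boundary condition, and we have calculated its three-body parameter for identical bosons and for all fermionic Efimov channels. At unitarity Eq.~(\ref{eq:main}) replaces the fit of Ref.~\cite{Kerin} by a formula with relative error $O(N^{-2})$. At finite scattering length the correspondence continues to hold, provided that the matrix is compared with the zero-range Hamiltonian at the same scattering length. The parameter then acquires the correction in Eq.~(\ref{eq:maina}).

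The two sharp estimates exclude neighbourhoods of the integer energies and the universal unitary levels, and Eq.~(\ref{eq:maina}) also excludes neighbourhoods of the unitary Efimov levels. Equation (\ref{eq:nrc}) has no such restriction. We have not treated the critical mass ratios, or deep levels with $|E|$ comparable to $N$.

It follows that the matrix approach can describe Efimov states with any prescribed $R_t$. Take $N_j$ to be the integer nearest to $(R_*/R_t)^2e^{2\pi j/s_0}$. By Eq.~(\ref{eq:nrc}), along this one sequence the energies, with their multiplicities, the spectral projections and the time evolution of any state converge at every scattering length. The same truncation can therefore be used on both sides of a quench.

\end{document}
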